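\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amssymb}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\ep}{\varepsilon}
\renewcommand{\d}{{\rm d}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\title{The Kolmogorov cascade in a stochastic GOY model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the zeroth law of turbulence for every invariant measure of the GOY shell model with additive noise, in the case where the coefficient $b$ of the middle interaction vanishes. As the viscosity $\nu$ tends to zero, the mean dissipation stays bounded away from zero and infinity, and a nonvanishing energy flux reaches wave numbers of order $\nu^{-3/4}$. This holds when the model is driven by its boundary shells, and also when it is driven by white noise on two shells against a linear drag. In the first case we obtain an exact two--thirds law as well. Along a sequence of Reynolds numbers tending to infinity we also find a state with the Kolmogorov spectrum which attracts every noise--free solution. The proofs use linear conservation laws in place of positivity, which the model lacks.
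\end{abstract}

\maketitle

\section{Introduction}

We study the invariant measures of the stochastic GOY shell model at small viscosity $\nu$. Their existence was proved by Barbato, Barsanti, Bessaih and Flandoli \cite{BBBF}. Bessaih, Kapica and Szarek \cite{BKS} then used a criterion for e--processes to obtain uniqueness and asymptotic stability when the noise acts on a number of shells of order $\log(1/\nu)$. These measures matter because they are expected to obey the laws of Kolmogorov (see \cite{Bif, Frisch}). Let $u_n$ be the velocity of the shell with wave number $k_n$. The mean dissipation $\ep=\nu\sum_nk_n^2\,\E|u_n|^2$ should remain of order one as $\nu\to0$; this is the zeroth law. A mean energy flux of order one should cross every shell up to $k_n\sim\nu^{-3/4}$. Second moments should scale, up to intermittency corrections, like $k_n^{-2/3}$.

Results of this kind are known for the dyadic model. They are due to Cheskidov, Friedlander and Pavlovi\'c \cite{CFP, CF} for a constant force, and to Friedlander, Glatt-Holtz and Vicol \cite{FGV} for white noise. These are the closest earlier works, and they depend on the preservation of positivity, which fails in the GOY model. Anomalous dissipation is also known for linear chains \cite{MSV} and for inviscid GOY and Sabra models with a conservative multiplicative noise \cite{BM}. Recently Kim \cite{Kim} proved finite--time blow--up for the inviscid, unforced GOY and Sabra models with particular coefficients. For stationary states with additive noise, the scaling results of \cite{BBBF} are conditional, as is the flux law of \cite{BCPW} for the Navier--Stokes equations. We know of no earlier unconditional proof of a stationary cascade in a GOY model with additive noise.

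We give such a proof when the coefficient $b$ of the middle interaction is zero. This value is an endpoint of the range $-1<b<0$ used to imitate three--dimensional turbulence. Two kinds of driving are treated.

In the first, the two boundary shells are held at values of size $U$, as in \cite{Mai}, and an arbitrary noise acts on finitely many shells. If $\sigma^2$ is the power injected by the noise, then every invariant measure at large Reynolds number satisfies
$$
U^3/9\le\ep\le1152\,U^3+3\sigma^2 .
$$
The flux is at least $U^3/36$ throughout the inertial range. On every third shell the correlation $\E u_nu_{n+1}$ obeys the two--thirds law with an exact constant (Theorem \ref{T:boundary}). Moreover, along a geometric sequence of Reynolds numbers and for suitable boundary values, all noise--free solutions converge to one steady state, which has the Kolmogorov spectrum (Theorem \ref{T:stable}).

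In the second, the boundary shells vanish as in \cite{BKS}, white noise acts on the first two shells at least, and a linear drag keeps the energy bounded. For every strength of noise and drag, the dissipation and the flux stay bounded below as $\nu\to0$ (Theorem \ref{T:noise}). For comparison, a drag excludes anomalous dissipation of enstrophy in the two--dimensional Navier--Stokes equations \cite{CR}.

The main observation is that for $b=0$ the model has three \emph{linear} local conservation laws. Viscosity cannot absorb their fluxes before the Kolmogorov scale, and to absorb them there it must dissipate energy. We combine this with the background method of Hopf and of Doering and Constantin \cite{DC}, with the Girsanov theorem, and with the classical ground state substitution for Jacobi matrices. Steady GOY states, their stability for small $|b|$ and their oscillations of period three were studied numerically in \cite{BLLP, SKL}.We do not treat the value $b=-1/2$ of most simulations, nor the case of noise with neither drag nor boundary driving. Some restriction is unavoidable: for every $b\ne0$, with at most one exception, the boundary--driven model has steady states with $\ep=O(\nu)$ (Proposition \ref{P:sharp}).

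Section 2 contains two criteria, one for dissipation and one for stability. Section 3 describes the model and its invariant measures. In Section 4 the criteria are applied and the main theorems are proved.

\section{Criteria on dissipation and stability}

Fix $k_0>0$ and $\nu>0$, and put
$$
k_n=k_02^n,\qquad\nu_n=\nu k_n^{4/3},\qquad\text{so that}\quad\nu_{n+3}=16\nu_n .
$$
A complex sequence $v=(v_n)_{n\ge-1}$ is called \emph{admissible} if $\sum_n\nu_n|v_n|^2<\infty$. Its \emph{boundary values} are $v_{-1}$ and $v_0$. Sums with no indicated range run over $n\ge1$, and congruences are taken modulo $3$. With ${}^*$ denoting complex conjugation, set
\begin{equation}\label{defF}
p_n=v_nv_{n+1},\qquad T_n=\Re(v_nv_{n+1}v_{n+2}),\qquad F_n(v)=p_{n-2}^*-p_{n+1}^*-\nu_nv_n .
\end{equation}
For a random sequence and $j\ge1$ we write
$$
\ep_j=\sum_{n\ge j}\nu_n\E|v_n|^2,\qquad\ep=\ep_1 .
$$

\begin{definition}
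A random sequence $v$ with deterministic boundary values is \emph{balanced} if $\ep<\infty$ and $\E F_n(v)=0$ for all $n\ge1$.
\end{definition}

\begin{proposition}\label{P:flux}
Let $v$ be balanced and let $j\ge-1$. If $N>j$ and $N\equiv j$, then
\begin{equation}\label{flux1}
|\E p_N-\E p_j|\le(\nu_N\,\ep_{j+2}/2)^{1/2}.
\end{equation}
For every $\theta\ge\nu_{j+3}$ we have
\begin{equation}\label{flux2}
|\E p_j|\le(8\theta\,\ep_{j+2})^{1/2}+\frac{\ep_{j+2}}{3\theta}.
\end{equation}
\end{proposition}

\begin{proof}
Add the equations $\E F_n(v)=0$ over $n=j+2,j+5,\ldots,N-1$. The sum telescopes, and $\E p_j^*-\E p_N^*$ equals the sum of $\nu_n\E v_n$ over these $n$. The sum of $\nu_n$ over the same indices is at most $\frac{16}{15}\nu_{N-1}\le\nu_N/2$. So (\ref{flux1}) follows from the Cauchy--Schwarz inequality.

Now choose $N>j$ with $N\equiv j$ and $\theta\le\nu_N<16\theta$. Then
$$
|\E p_N|\le\frac{\nu_N\E|v_N|^2+\nu_{N+1}\E|v_{N+1}|^2}{2(\nu_N\nu_{N+1})^{1/2}}\le\frac{\ep_{j+2}}{3\theta}.
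$$
Together with (\ref{flux1}) this gives (\ref{flux2}).
\end{proof}

By a \emph{weight} we mean a positive sequence $q$ with $q_{n+2}=q_n$. A bar marks a reference sequence and the quantities built from it; it never denotes conjugation.

\begin{lemma}\label{L:identity}
Let $v$ and $\bar v$ be admissible with the same boundary values, let $\bar v$ be real, and put $z=v-\bar v$. For every weight $q$,
\begin{equation}\label{identity}
\sum_nq_n\Re\big[z_n^*(F_n(v)-F_n(\bar v))\big]=\sum_nD_n\Re(z_nz_{n+1})-\sum_nq_n\nu_n|z_n|^2,
\end{equation}
where $D_n=q_{n+1}\bar v_{n-1}-q_n\bar v_{n+2}$.
\end{lemma}

\begin{proof}
We have $\Re[z_n^*(p_m-\bar p_m)^*]=\Re[z_n(p_m-\bar p_m)]$ and
$$
p_m-\bar p_m=z_mz_{m+1}+\bar v_mz_{m+1}+\bar v_{m+1}z_m .
$$
Insert this with $m=n-2$ and $m=n+1$. The resulting series converge absolutely, and $z_{-1}=z_0=0$. The product $z_nz_{n+1}z_{n+2}$ receives the coefficient $q_{n+2}-q_n=0$. The product $z_nz_{n+2}$ receives $(q_{n+2}-q_n)\bar v_{n+1}=0$, and $z_nz_{n+1}$ receives $D_n$.
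\end{proof}

\begin{definition}
A positive admissible sequence $\bar v$ is a \emph{monotone state} with weight $q$ if $F_n(\bar v)=0$ for all $n\ge1$ and the sequence $(q_n\bar T_n)_{n\ge-1}$ is nonincreasing.
\end{definition}

\begin{proposition}\label{P:stable}
Let $\bar v$ be a monotone state with weight $q$. If $v$ is admissible with the same boundary values and $z=v-\bar v$, then
$$
\sum_nq_n\Re\big[z_n^*F_n(v)\big]\le-\frac12\sum_nq_n\nu_n|z_n|^2 .
$$
\end{proposition}

\begin{proof}
For $n\ge0$ put $G_n=D_n\bar v_n\bar v_{n+1}=q_{n-1}\bar T_{n-1}-q_n\bar T_n\ge0$. Multiplying $F_n(\bar v)=0$ by $q_n\bar v_n$, we get
$$
G_{n-1}+G_n=q_n(\bar T_{n-2}-\bar T_n)=q_n\nu_n\bar v_n^2 .
$$
With $y_n=z_n/\bar v_n$ it follows that
$$
\sum_nD_n\Re(z_nz_{n+1})\le\frac12\sum_nG_n(|y_n|^2+|y_{n+1}|^2)\le\frac12\sum_nq_n\nu_n|z_n|^2 .
$$
It remains to apply (\ref{identity}).
\end{proof}

\section{The model}
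\subsection{The GOY equations and functional setting}

In the notation of \cite{BKS} the GOY nonlinearity has two real parameters $a$ and $b$. For $a\ne0$, the substitution $u\mapsto iu/a$ and the renaming of $b/a$ as $b$ bring the model to the form
\begin{equation}\label{goy}
\begin{aligned}
\d u_n={}&\big[(1+b)k_{n-1}u_{n-2}^*u_{n-1}^*-bk_nu_{n-1}^*u_{n+1}^*-k_{n+1}u_{n+1}^*u_{n+2}^*\big]\d t\\
&-(\nu k_n^2+\gamma)u_n\,\d t+\sigma_n\d W_n,\qquad n\ge1 .
\end{aligned}
\end{equation}
We have included a drag $\gamma\ge0$. The real and imaginary parts of the $W_n$ are independent standard Brownian motions. We assume that $\sigma_n\ge0$ and that $\sigma_n=0$ for $n>n_0$, and we put $\sigma^2=\sum_n\sigma_n^2$. The boundary shells $u_{-1}$, $u_0$ are given constants. The solution lives in the spaces $H\supset V$ of sequences $(u_n)_{n\ge1}$ with finite norms
$$
|u|^2=\sum_n|u_n|^2,\qquad\|u\|^2=\sum_nk_n^2|u_n|^2,
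$$
respectively.

\emph{Except in Proposition \ref{P:sharp}, we assume that $b=0$.} In the Kolmogorov variables $v_n=k_n^{1/3}u_n$, equation (\ref{goy}) then reads
\begin{equation}\label{goy0}
\d u_n=\big[k_n^{1/3}F_n(v)-\gamma u_n\big]\d t+\sigma_n\d W_n,
\end{equation}
and $\nu\|u\|^2=\sum_n\nu_n|v_n|^2$. By It\^o's formula,
\begin{equation}\label{shellenergy}
\tfrac12\d|u_n|^2=\big[T_{n-2}-T_n-(\nu k_n^2+\gamma)|u_n|^2+\sigma_n^2\big]\d t+\sigma_n\Re(u_n^*\d W_n).
\end{equation}
Hence the \emph{energy flux} from the shells $m\le n$ to the shells $m>n$ is
$$
\Pi_n=T_{n-1}+T_n .
$$
We consider two regimes.
\begin{itemize}
\item[(B)] \emph{Boundary driving:} $\gamma=0$ and $v_{-1},v_0\in[U,2U]$ for some $U>0$. The noise is arbitrary and may vanish.
\item[(N)] \emph{Noise driving:} $v_{-1}=v_0=0$, $\gamma>0$ and $\sigma_1,\sigma_2>0$.
\end{itemize}

\subsection{Well-posedness and invariant measures}

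For zero boundary shells and $\gamma=0$, every initial point in $H$ gives a unique solution with paths in $C([0,\infty);H)\cap L^2_{\rm loc}(0,\infty;V)$, and the transition semigroup on $H$ is Feller (see \cite{BBBF} and \cite[Section 3.2]{BKS}). The boundary shells and the drag only add a bounded affine map of $H$ to the drift. The same pathwise proof therefore applies to (\ref{goy}). When an invariant measure is given, $\E$ refers to the corresponding stationary solution.

\begin{theorem}\label{T:exist}
In both regimes an invariant measure exists. For every invariant measure all moments of $|u|$ are finite, $\ep=\nu\E\|u\|^2<\infty$, and
\begin{align}
\ep+\gamma\E|u|^2&=\E\Pi_0+\sigma^2,\label{balance}\\
\E\Pi_n&=\ep_{n+1}+\gamma\sum_{m>n}\E|u_m|^2\qquad\text{for }n\ge n_0 .\label{meanflux}
\end{align}
In regime {\rm(B)} the sequence $v$ is balanced.
\end{theorem}

\begin{proof}
In regime (N) let $\bar v=0$. In regime (B) choose $N\ge2$ with $\nu_{N-1}\ge8U$. Put $\bar v_{-1}=v_{-1}$, $\bar v_0=v_0$, $\bar v_1=0$, $\bar v_n=\bar v_{n-3}$ for $2\le n\le N$, and $\bar v_n=0$ for $n>N$.

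Apply Lemma \ref{L:identity} with $q=1$. In regime (B) we have $D_n=0$ for $n<N-1$ and $|D_n|\le2U$ otherwise. Hence $|D_n|\le\nu_n/4$ for all $n$, in both regimes. Also, only finitely many $F_n(\bar v)$ are nonzero. With $\bar u_n=k_n^{-1/3}\bar v_n$, It\^o's formula and Young's inequality give
$$
\d|u-\bar u|^2\le\big(C-\nu\|u-\bar u\|^2\big)\d t+\d M,\qquad\d\langle M\rangle\le4\sigma^2|u-\bar u|^2\d t,
$$
where $M$ is a local martingale and $C$ may depend on $\nu$.

So the time averages of $\E\|u\|^2$ are bounded. As $V$ is compactly embedded in $H$, the Krylov--Bogoliubov argument yields an invariant measure. The same inequality gives, for every $m\ge1$,
$$
\E|u(t)-\bar u|^{2m}\le e^{-c_mt}|u(0)-\bar u|^{2m}+C_m
$$
for deterministic $u(0)$. Truncating and letting $t\to\infty$, we see that every invariant measure has all moments, and then that $\ep<\infty$.

Identity (\ref{balance}) is the mean of It\^o's formula for $|u|^2/2$. Subtracting from it the means of (\ref{shellenergy}) for the first $n$ shells, we obtain (\ref{meanflux}). Finally, for $\gamma=0$ the mean of (\ref{goy0}) is $\E F_n(v)=0$.
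\end{proof}

\section{The cascade in the model}

\subsection{Boundary driving}

The Reynolds number in regime (B) is $U/(\nu k_0^{4/3})$.

\begin{theorem}\label{T:boundary}
Assume {\rm(B)} and $\nu k_4^{4/3}\le U$. Every invariant measure has the following properties.
\begin{itemize}
\item[(i)] {\rm(Zeroth law)} $\ U^3/9\le\ep\le1152\,U^3+3\sigma^2$.
\item[(ii)] {\rm(Two--thirds law)} For every $n\ge2$ with $n\equiv2$,
$$
\big|(k_nk_{n+1})^{1/3}\,\E u_nu_{n+1}-v_{-1}v_0\big|\le(\nu\ep/2)^{1/2}k_n^{2/3}.
$$
\item[(iii)] {\rm(Energy flux)} If $n\ge n_0$ and $\nu k_n^{4/3}\le U^4/(400\ep)$, then
$$
U^3/36\le\E\Pi_n\le\ep .
$$
\end{itemize}
\end{theorem}

When $\sigma^2$ is at most of order $U^3$, statement (ii) is informative, and (iii) applies, up to a fixed multiple of the Kolmogorov wave number $(\ep/\nu^3)^{1/4}$.

\begin{proof}
By Theorem \ref{T:exist} the sequence $v$ is balanced. Statement (ii) is (\ref{flux1}) with $j=-1$.

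Apply (\ref{flux2}) with $j=-1$ and $\theta=U$. Since $p_{-1}\ge U^2$, the number $x=\ep/U^3$ satisfies $1\le\sqrt{8x}+x/3$. This forces $x\ge1/9$. For the upper bound, note that $\Pi_0=v_{-1}\Re p_0+v_0\Re p_1$. Use (\ref{balance}), and then (\ref{flux2}) with $j=0,1$ and $\theta=4U$:
$$
\ep\le4U\Big((32U\ep)^{1/2}+\frac{\ep}{12U}\Big)+\sigma^2\le\frac{2\ep}3+384\,U^3+\sigma^2 .
$$
This proves (i).

For (iii) choose $j\equiv2$ with $n-1\le j\le n+1$. The assumption on $n$ and the bound $\ep\ge U^3/9$ give $\nu_j\le U^4/(2\ep)$ and $\nu_{j+3}\le U$. The first inequality and (\ref{flux1}) show that $|\E p_j|\ge U^2/2$. The second allows us to use (\ref{flux2}) with $\theta=U$. Thus $x=\ep_{j+2}/U^3$ satisfies $1/2\le\sqrt{8x}+x/3$, and so $x\ge1/36$. By (\ref{meanflux}), $\E\Pi_n=\ep_{n+1}$, which lies between $\ep_{j+2}$ and $\ep$.
\end{proof}

\subsection{Noise driving}

In regime (N) the boundary imposes no flux, and the noise has to create one. Fix $N\ge3$. For $j=1,2,3$ let $N_j$ be the largest integer $n\le N$ with $n\equiv j$, and define
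$$
L_j(u)=u_j+\tfrac12u_{j+3}+\tfrac14u_{j+6}+\cdots+2^{-(N_j-j)/3}u_{N_j},\qquad
\Phi_j=p_{N_j+1}^*+\sum_{n\le N,\ n\equiv j}\nu_nv_n .
$$
The coefficient of $u_n$ in $L_j$ is $(k_j/k_n)^{1/3}$. Hence the sum of equations (\ref{goy0}) telescopes:
\begin{equation}\label{Leq}
\d L_j(u)=\big[k_j^{1/3}(p_{j-2}^*-\Phi_j)-\gamma L_j(u)\big]\d t+\d L_j(QW),
\end{equation}
where $QW=(\sigma_nW_n)_{n\ge1}$. Here $p_{-1}=p_0=0$. So, as long as the $\Phi_j$ are negligible, $L_1$ and $L_2$ follow the noise, while $L_3$ has the source $p_1^*$. The next lemma shows that large values of $L_1$ and $L_2$ can force this source to be large.

\begin{lemma}\label{L:geometry}
There is an absolute constant $\delta>0$ with the following property. If $r>0$, $|u|\le(\sqrt2+\delta)r$ and $|L_j(u)-r|\le\delta r$ for $j=1,2$, then $\Re(u_1u_2)\ge r^2/10$.
\end{lemma}

\begin{proof}
We may take $r=1$. The Cauchy--Schwarz inequality gives $3|L_j-u_j|^2\le\sum_{i\ge1}|u_{j+3i}|^2$. With $y_j=u_j-\frac34L_j$ we obtain
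$$
(\sqrt2+\delta)^2\ge\sum_{j=1}^2\big(|u_j|^2+3|L_j-u_j|^2\big)=\sum_{j=1}^2\Big(4|y_j|^2+\frac34|L_j|^2\Big).
$$
For $\delta=0$ this says that $|y_1|^2+|y_2|^2\le1/8$, and then
$$
\Re(u_1u_2)\ge\frac9{16}-\frac34(|y_1|+|y_2|)-|y_1||y_2|\ge\frac9{16}-\frac38-\frac1{16}=\frac18 .
$$
The argument involves only the four bounded numbers $u_1,u_2,L_1,L_2$. The assertion for small $\delta$ therefore follows by compactness.
\end{proof}

\begin{lemma}\label{L:noise}
Assume {\rm(N)}. There are $c_1,c_2>0$, depending only on $k_0$, $\gamma$ and $(\sigma_n)$, such that every invariant measure satisfies
$$
\sum_{n=N-1}^{N+2}\E|v_n|^2\ge c_2\qquad\text{whenever $N\ge3$ and $\nu_N\le c_1$.}
$$
\end{lemma}

\begin{proof}
Let $u$ be the stationary solution on the time interval $[0,2]$. By (\ref{balance}), $\E|u(0)|^2\le\sigma^2/\gamma$. The constants $c,C,K$ below depend only on $k_0$, $\gamma$ and $(\sigma_n)$.

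{\bf Step I: a change of measure.} For $f\ge1$ define $\d\tilde\P=Z\,\d\P$, where
$$
Z=\exp\sum_{j=1}^2\Big(\frac f{\sigma_j}\Re W_j(2)-\frac{f^2}{\sigma_j^2}\Big),\qquad
\E Z^2=\exp\big(2f^2(\sigma_1^{-2}+\sigma_2^{-2})\big).
$$
Under $\tilde\P$ the law of $u(0)$ is unchanged. By the Girsanov theorem, $u$ solves (\ref{goy0}) with new Brownian motions $\tilde W_n$ and an additional constant force $f$ in the first two equations. Put
$$
r(t)=f(1-e^{-\gamma t})/\gamma .
$$
For $X=(1+|u|^2)^{1/2}$, It\^o's formula gives
$$
\d X\le(\sqrt2f-\gamma X+\gamma+\sigma^2)\d t+\d M,\qquad\d\langle M\rangle\le\sigma^2\d t,
$$
with a $\tilde\P$--martingale $M$ starting at zero. Therefore
$$
|u(t)|\le\sqrt2\,r(t)+X(0)+2(\gamma+\sigma^2)+2\sup_{s\le2}|M(s)|\qquad\text{for }t\le2 .
$$
The energy identity then yields $\tilde\E\int_0^2\nu\|u\|^2\d t\le Cf^2$. By Chebyshev's inequality there are a constant $K$ and an event $\Omega_0$ with $\tilde\P(\Omega_0)\ge1/2$ on which, for all $t\le2$,
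\begin{equation}\label{good}
|u(t)|\le\sqrt2\,r(t)+K,\qquad|Q\tilde W(t)|\le K,\qquad\int_0^2\nu\|u\|^2\d s\le Kf^2 .
\end{equation}

{\bf Step II: the fluxes cannot all be small.} We claim that, if $f$ is large enough, then
\begin{equation}\label{claim}
\sum_{j=1}^3\int_0^2|\Phi_j|\,\d t>1\qquad\text{on }\Omega_0 .
\end{equation}
Suppose that this fails at some point of $\Omega_0$. For $j=1,2$ equation (\ref{Leq}) becomes
$$
\d L_j=(f-\gamma L_j-k_j^{1/3}\Phi_j)\,\d t+\d L_j(Q\tilde W).
$$
Since $|L_j(x)|\le2|x|$ for $x\in H$, variation of constants and (\ref{good}) give $|L_j(u(t))-r(t)|\le C$ on $[0,2]$. On $[1,2]$ we have $r(t)\ge cf$. For large $f$, Lemma \ref{L:geometry} thus applies at every $t\in[1,2]$ and shows that $\Re p_1(t)\ge cf^2$.

Now integrate (\ref{Leq}) with $j=3$ over $[1,2]$. The real part of the term with $p_1^*$ is at least $cf^2$. By (\ref{good}), all the other terms are at most $Cf$ in modulus. This is impossible for large $f$, which proves the claim. Fix such an $f$; it depends only on $k_0$, $\gamma$ and $(\sigma_n)$.

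{\bf Step III: viscosity does not absorb the fluxes.} We have $\sum_{n\le N}\nu_n\le2\nu_N$. By (\ref{good}) and the Cauchy--Schwarz inequality,
$$
\int_0^2\sum_{n\le N}\nu_n|v_n|\,\d t\le2f(K\nu_N)^{1/2}\le\frac12\qquad\text{on }\Omega_0,
$$
provided that $\nu_N\le c_1:=(16Kf^2)^{-1}$. Then (\ref{claim}) gives
$$
\int_0^2\sum_{n=N-1}^{N+2}|v_n|^2\d t\ge\int_0^2\sum_{n=N-1}^{N+1}|p_n|\,\d t\ge\frac12\qquad\text{on }\Omega_0 .
$$
Finally $\P(\Omega_0)\ge\tilde\P(\Omega_0)^2/\E Z^2\ge(4\E Z^2)^{-1}$. Taking the mean under $\P$ and using stationarity, we obtain the assertion with $c_2=(16\E Z^2)^{-1}$.
\end{proof}

\begin{theorem}\label{T:noise}
Assume {\rm(N)}. There is $c>0$, depending only on $k_0$, $\gamma$ and $(\sigma_n)$, such that for $0<\nu\le c$ every invariant measure satisfies
$$
\E|u|^2\le\sigma^2/\gamma,\qquad c\le\nu\E\|u\|^2\le\sigma^2 .
$$
Moreover, for all $n\ge n_0$ with $k_n\le c\,\nu^{-3/4}$,
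$$
c\le\E\Pi_n\le\sigma^2,\qquad\sum_{m=n}^{n+3}\E|u_m|^2\ge c\,k_n^{-2/3}.
$$
\end{theorem}

\begin{proof}
The upper bounds follow from (\ref{balance}) and (\ref{meanflux}), because $\Pi_0=0$. The last inequality is Lemma \ref{L:noise} with $N=n+1$.

For small $\nu$ let $N\ge3$ be the largest integer with $\nu_N\le c_1$. Then $\nu_{N-1}\ge2^{-8/3}c_1$, and Lemma \ref{L:noise} gives $\ep_{N-1}\ge2^{-8/3}c_1c_2$. This bounds $\ep$ from below. By (\ref{meanflux}) it also bounds $\E\Pi_n$ from below for $n_0\le n\le N-2$. This range contains every $n\ge n_0$ with $\nu k_n^{4/3}\le2^{-8/3}c_1$.
\end{proof}

\subsection{Stability of the Kolmogorov state}

To use Proposition \ref{P:stable} at arbitrarily large Reynolds numbers, we need one steady profile on the whole lattice $\mathbb Z$.

\begin{lemma}\label{L:profile}
There are a positive, square summable sequence $(\xi_n)_{n\in\mathbb Z}$ and a weight $q$ with values in $[1,1.03]$ such that
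\begin{equation}\label{xi}
16\,\xi_{n-2}\xi_{n-1}=4^n\xi_n+\xi_{n+1}\xi_{n+2}\qquad\text{for }n\in\mathbb Z,
\end{equation}
and the following hold with $\tau_n=4^{2-n}\xi_{n-2}\xi_{n-1}\xi_n$.
\begin{itemize}
\item[(a)] $4^{-n/3}\xi_n<2$ for all $n$, and $4^{-n/3}\xi_n>1$ for $n\le2$.
\item[(b)] $19\le\tau_n\le19.5$ for $n\le-1$.
\item[(c)] The sequence $(q_n\tau_n)$ is nonincreasing.
\end{itemize}
\end{lemma}

\begin{proof}
{\bf Step I: construction.} Put $\xi_2=4$ and $\xi_3=3$. Given numbers $\theta_n\in[0,10^{-6}]$, $n\ge4$, define
$$
\xi_n=\frac{4^{2-n}\xi_{n-2}\xi_{n-1}}{1+\theta_n},\qquad\theta_n'=\frac{\xi_{n+1}\xi_{n+2}}{4^n\xi_n}\qquad\text{for }n\ge4 .
$$
Then $\xi_4\le3/4$, and by induction $\xi_{n+1}\le\xi_n/20$ for $n\ge4$. Hence $0\le\theta_n'\le10^{-6}$. The map $\theta\mapsto\theta'$ is continuous in the product topology, so it has a fixed point by the Schauder--Tychonoff theorem. The corresponding $\xi$ satisfies (\ref{xi}) for $n\ge4$.

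For $n=3,2,1,\ldots$ we solve (\ref{xi}) for $\xi_{n-2}$, which is automatically positive. The first five steps give the following values, with errors below $10^{-3}$.
$$
\begin{array}{c|ccccccccc}
n&-3&-2&-1&0&1&2&3&4&5\\ \hline
\xi_n&0.358&0.769&1.087&1.380&3.000&4&3&0.750&0.035
\end{array}
$$
From (\ref{xi}) we get $\tau_n-\tau_{n+2}=\xi_n^2$. Thus
\begin{equation}\label{tau}
\tau_n=\sum_{i\ge0}\xi_{n+2i}^2,\qquad\xi_{n-3}=\frac{\xi_n}4\,\frac{\tau_{n-1}}{\tau_n},
\end{equation}
the second identity being a consequence of the definition of $\tau_n$. In particular $\tau_{-1}$, $\tau_{-2}$ and $\tau_{-3}$ equal $19.19$, $19.06$ and $19.31$, with errors below $10^{-2}$.

{\bf Step II: proof of {\rm(b)} and {\rm(a)}.} The lower bound in (b) follows from (\ref{tau}). Let $m\le-4$ and suppose that the upper bound holds for $m<n\le-1$. Then $\xi_n\le0.257\,\xi_{n+3}$ for $m\le n\le-4$. Since $\xi_{-1}^2+\xi_{-2}^2+\xi_{-3}^2<1.91$, we get
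$$
\sum_{n=m}^{-4}\xi_n^2\le1.91\,\frac{0.257^2}{1-0.257^2}<0.14 .
$$
So $\tau_m\le19.32+0.14<19.5$, and (b) follows by induction.

For $n\in\{-1,-2,-3\}$ and $j\ge1$, iteration of (\ref{tau}) gives
$$
\frac{4^j\xi_{n-3j}}{\xi_n}=\frac{\tau_{n-3j+2}}{\tau_n}\prod_{i=1}^{j-1}\frac{\tau_{n-3i+2}}{\tau_{n-3i}} .
$$
Every ratio $\tau_{m+2}/\tau_m$ is less than one. The product of these ratios over all $m\le-3$ telescopes and is at least $(19/19.5)^2$. Therefore
\begin{equation}\label{period}
0.92\le4^j\xi_{n-3j}/\xi_n\le1.027 .
\end{equation}
Statement (a) follows from (\ref{period}), the table and the decay found in Step I.

{\bf Step III: proof of {\rm(c)}.} The ratios $\xi_{-1}/\xi_{-2}$, $\xi_{-2}/\xi_{-3}$ and $4\xi_{-3}/\xi_{-1}$ all exceed $1.3$. By (\ref{period}) and the table, $\xi_{n+1}\ge1.1\,\xi_n$ for all $n\le1$. For $n\ge2$ we have $\xi_{n+1}\le\frac34\xi_n$. Put
$$
q_n=19.5\big/\lim_{i\to\infty}\tau_{n-2i},\qquad d_n=q_n\xi_n^2 .
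$$
By (b), $q$ is a weight with values in $[1,1.03]$. Hence $d_n$ increases up to $n=2$ and decreases afterwards. The sums of $d_n$ over the even and over the odd integers are both equal to $19.5$. Consequently
$$
q_n\tau_n-q_{n+1}\tau_{n+1}=d_n-d_{n+1}+d_{n+2}-\cdots=d_{n-1}-d_{n-2}+d_{n-3}-\cdots .
$$
The first series is nonnegative for $n\ge2$, and the second for $n\le3$.
\end{proof}

\begin{theorem}\label{T:stable}
Let $\gamma=0$ and $U>0$, and let $\nu=U/(4k_M^{4/3})$ with an integer $M\ge3$. There are boundary values $v_{-1},v_0\in[U,2U]$, depending on $M$, and a steady solution $\bar u\in V$ of the noise--free model such that
$$
Uk_n^{-1/3}<\bar u_n<2Uk_n^{-1/3}\quad\text{for }1\le n\le M+2,\qquad9.5\,U^3\le\nu\|\bar u\|^2\le9.75\,U^3 .
$$
The upper bound on $\bar u_n$ holds for all $n$. Without noise, every solution in $H$ satisfies
$$
|u(t)-\bar u|^2\le1.03\,e^{-\nu k_1^2t}|u(0)-\bar u|^2 .
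$$
With noise, every invariant measure satisfies $\nu\E\|u-\bar u\|^2\le3\sigma^2$.
\end{theorem}

\begin{proof}
For $n\ge-1$ put $\bar v_n=U4^{-(n-M)/3}\xi_{n-M}$ and $\bar u_n=k_n^{-1/3}\bar v_n$. Take $\bar v_{-1}$ and $\bar v_0$ as the boundary values. With $m=n-M$ we have $\nu_n=4^{2m/3}U/4$, and so
$$
F_n(\bar v)=\frac{U^2}4\,4^{-2m/3}\big(16\xi_{m-2}\xi_{m-1}-\xi_{m+1}\xi_{m+2}-4^m\xi_m\big)=0,\qquad\bar T_n=\frac{U^3}4\,\tau_{m+2}.
$$
The bounds on the boundary values and on $\bar u_n$ follow from Lemma \ref{L:profile}(a). The bounds on $\nu\|\bar u\|^2=\bar T_{-1}+\bar T_0$ follow from (b). By (c), $\bar v$ is a monotone state with weight $(q_{n-M})$.

Let $|\cdot|_q$ and $\|\cdot\|_q$ be the norms of $H$ and $V$ with this weight inserted. It\^o's formula and Proposition \ref{P:stable} give
$$
\d|u-\bar u|_q^2\le\big(2.06\,\sigma^2-\nu\|u-\bar u\|_q^2\big)\d t+\d Y,
$$
where $Y$ is a martingale which vanishes in the absence of noise. The last two assertions follow from this inequality, by Gronwall's lemma and by taking the stationary mean, respectively.
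\end{proof}

\subsection{Other values of $b$}

Theorem \ref{T:boundary} allows the noise to vanish. In that generality it is special to $b=0$.

\begin{proposition}\label{P:sharp}
Let $\gamma=\sigma=0$ and fix $v_{-1},v_0>0$. Suppose that $b\ne0$ and $(1+b)^3v_{-1}^2\ne-2^{28/3}b^3v_0^2$. Then for all small $\nu$ equation {\rm(\ref{goy})} has a steady solution $u\in V$ with $\nu\|u\|^2=O(\nu)$.
\end{proposition}

\begin{proof}
Put $\beta=1+b$ and $\kappa_n=k_n^{4/3}$. Real steady solutions are given by
$$
\beta v_{n-2}v_{n-1}-bv_{n-1}v_{n+1}-v_{n+1}v_{n+2}=\nu\kappa_nv_n,\qquad n\ge1 .
$$
If $\beta=0$, take $u=0$. Otherwise write $v_1=\nu y_1$, $v_2=y_2$, $v_4=\nu y_4$, and $v_n=\nu^2y_n$ for the other $n\ge1$. Divide the second and third equations by $\nu$, the fourth by $\nu^2$, and all later ones by $\nu^3$. The system becomes $\Psi(\nu,y)=0$, where $\Psi$ is a polynomial map from $\mathbb R\times\{y:\sup_n\kappa_n|y_n|<\infty\}$ to $\ell^\infty$. At $\nu=0$ it reads
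\begin{gather*}
\beta v_{-1}v_0=bv_0y_2,\qquad\beta v_0y_1=\kappa_2y_2,\qquad y_2(\beta y_1-by_4)=0,\qquad\beta y_2y_3=\kappa_4y_4,\\
\beta y_3y_4-by_4y_6=\kappa_5y_5,\qquad\beta y_4y_5=\kappa_6y_6,\qquad\kappa_ny_n=0\quad(n\ge7).
\end{gather*}
The first four equations determine, in turn, nonzero values of $y_2$, $y_1$, $y_4$ and $y_3$. In particular $y_4=\beta\kappa_2v_{-1}/(b^2v_0)$. The next two form a linear system for $(y_5,y_6)$. Its determinant $\kappa_5\kappa_6+b\beta y_4^2$ is nonzero by assumption.

In this order of the unknowns the derivative $\partial_y\Psi$ is block triangular and invertible. The implicit function theorem gives solutions $y$ which stay bounded as $\nu\to0$. For them $\|u\|^2=\sum_n\kappa_nv_n^2$ is bounded.
\end{proof}

\noindent{\bf Remark.} Proposition \ref{P:sharp} covers $b=-1/2$ with boundary values in $[U,2U]$. It does not exclude a cascade for $b\ne0$ in the presence of noise, and that question remains open. One forced shell would not suffice in Theorem \ref{T:noise}: the Ornstein--Uhlenbeck process on that shell is then a stationary solution, and its dissipation is $O(\nu)$. Finally, the linear conservation laws depend on the placement of the complex conjugates in (\ref{goy}), so our proofs do not apply to the complex Sabra model.

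\begin{thebibliography}{99}

\bibitem{BBBF} Barbato, D., Barsanti, M., Bessaih, H. and Flandoli, F., {\em Some rigorous results on a stochastic GOY model}, J. Stat. Phys. {\bf 125} (2006), 677--716.

\bibitem{BM} Barbato, D. and Morandin, F., {\em Stochastic inviscid shell models: well-posedness and anomalous dissipation}, Nonlinearity {\bf 26} (2013), 1919--1943.

\bibitem{BCPW} Bedrossian, J., Coti Zelati, M., Punshon-Smith, S. and Weber, F., {\em A sufficient condition for the Kolmogorov 4/5 law for stationary martingale solutions to the 3D Navier--Stokes equations}, Comm. Math. Phys. {\bf 367} (2019), 1045--1075.

\bibitem{BKS} Bessaih, H., Kapica, R. and Szarek, T., {\em The stability of some stochastic processes}, arXiv:1012.3202 (2010).

\bibitem{Bif} Biferale, L., {\em Shell models of energy cascade in turbulence}, Annu. Rev. Fluid Mech. {\bf 35} (2003), 441--468.

\bibitem{BLLP} Biferale, L., Lambert, A., Lima, R. and Paladin, G., {\em Transition to chaos in a shell model of turbulence}, Physica D {\bf 80} (1995), 105--119.

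\bibitem{CF} Cheskidov, A. and Friedlander, S., {\em The vanishing viscosity limit for a dyadic model}, Physica D {\bf 238} (2009), 783--787.

\bibitem{CFP} Cheskidov, A., Friedlander, S. and Pavlovi\'c, N., {\em An inviscid dyadic model of turbulence: the global attractor}, Discrete Contin. Dyn. Syst. {\bf 26} (2010), 781--794.

\bibitem{CR} Constantin, P. and Ramos, F., {\em Inviscid limit for damped and driven incompressible Navier--Stokes equations in $\mathbb R^2$}, Comm. Math. Phys. {\bf 275} (2007), 529--551.

\bibitem{DC} Doering, C. R. and Constantin, P., {\em Energy dissipation in shear driven turbulence}, Phys. Rev. Lett. {\bf 69} (1992), 1648--1651.

\bibitem{FGV} Friedlander, S., Glatt-Holtz, N. and Vicol, V., {\em Inviscid limits for a stochastically forced shell model of turbulent flow}, Ann. Inst. Henri Poincar\'e Probab. Stat. {\bf 52} (2016), 1217--1247.

\bibitem{Frisch} Frisch, U., {\em Turbulence}, Cambridge University Press, Cambridge (1995).

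\bibitem{Kim} Kim, T., {\em Finite-time blowup in the inviscid GOY and Sabra models}, arXiv:2611.32870 (2026).

\bibitem{Mai} Mailybaev, A. A., {\em Spontaneous stochasticity of velocity in turbulence models}, Multiscale Model. Simul. {\bf 14} (2016), 96--112.

\bibitem{MSV} Mattingly, J. C., Suidan, T. and Vanden-Eijnden, E., {\em Simple systems with anomalous dissipation and energy cascade}, Comm. Math. Phys. {\bf 276} (2007), 189--220.

\bibitem{SKL} Sch\"orghofer, N., Kadanoff, L. and Lohse, D., {\em How the viscous subrange determines inertial range properties in turbulence shell models}, Physica D {\bf 88} (1995), 40--54.

\end{thebibliography}
\end{document}
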